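\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\pav}{\mathrm{score}_{\mathrm{PAV}}}
\newcommand{\avg}{\operatorname{avg}}

\title{Proportionality Without Deletions:\\ Sequential PAV at Every Committee Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequential Proportional Approval Voting, proposed by Thiele in 1895, fills a committee one seat at a time, always choosing the candidate who adds most to the PAV score. Computer calculations show that, for committees of at most $200$ members, it gives every cohesive group deserving $\ell$ seats an average satisfaction of roughly $0.7\ell-1$. The bounds known for general committee sizes $k$ deteriorate as $k$ grows. Does the rule remain proportional, up to a constant factor, however large the committee is? We show that it does: its proportionality degree is at least $2\ell/3-1$ for every $k$. We let the committee size vary and view the rule as greedy maximization of the PAV score minus a penalty $\lambda$ per seat. The outcome can be arbitrarily far from deletion-stable. Nevertheless, any $h$ of its members together have at least $2\lambda h/3$ supporters. This also gives constant-factor approximations of EJR+ and the core, an affordable prefix carrying these guarantees, and a linear guarantee for proportional rankings. The optimal coefficient of $\ell$ lies between $2/3$ and $0.772$.
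\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an approval-based multiwinner election, each of $n$ voters names the candidates they find acceptable, and a committee of $k$ candidates has to be chosen \citep{LaSk23}. Two of the oldest rules for this task are due to \citet{Thie95}. Proportional Approval Voting (PAV) maximizes a harmonic score over all committees. Sequential PAV, also called Thiele's addition method or reweighted approval voting, maximizes the same score greedily. The sequential rule can be counted by hand, and enlarging the committee never unseats a winner, so it also produces a ranking of the candidates.

A standard way of comparing such rules is the \emph{proportionality degree} \citep{Skow21}. It is the average number of approved winners guaranteed to a group that contains an $\ell/k$ fraction of the voters and agrees on $\ell$ candidates. The degree is $\ell-1$ for PAV, and about $\ell/2$ for sequential Phragm\'en and the Method of Equal Shares (MES). For Sequential PAV, even its order of growth has been open. \citet{Skow21} solved a separate linear program for each committee size and obtained a degree of about $0.7\ell-1$ for $k\le 200$. His coefficients decrease with $k$, and the general bound of $\ell/H_k-1$, where $H_k$ is the $k$th harmonic number, allows them to tend to zero. The same gap appears in the representation thresholds of \citet{Jans18}.

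We close it by a dual-fitting argument, and state the result in the penalized view of PAV introduced by \citet{Bayc26}. There, the committee size is free, each seat costs $\lambda$, and local optimality is split into two conditions with separate jobs. \emph{Addition stability} bounds what an unselected candidate could contribute, and protects groups against underrepresentation. \emph{Deletion stability} requires each winner to contribute at least $\lambda$. It implies that any $h$ winners have at least $\lambda h$ supporters, which bounds the committee size and yields a payment system.

If we run Sequential PAV until its gain falls below $\lambda$, addition stability is immediate. The whole question is how many seats have been used by then. Deletion stability cannot answer it, since the rule never reconsiders a winner whom later choices have made redundant. We show that the support bound survives anyway, at the price of a factor $2/3$.

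\paragraph{Our Contributions.}
Our main result is that any $h$ candidates selected with gain at least $\lambda$ have at least $2\lambda h/3$ supporters (Theorem~\ref{thm:support}). It follows that, for all committee sizes and all tie-breaking, Sequential PAV has proportionality degree at least $2\ell/3-1$, satisfies $3/2$-EJR+, and approximates the core within a constant factor (Corollary~\ref{cor:main}). These guarantees are already secured by an affordable prefix of the committee. As a ranking rule, Sequential PAV gives a cohesive $\sigma$ fraction of the voters average satisfaction $\ell$ within $O(\ell/\sigma)$ positions (Corollary~\ref{cor:ranking}). We also show that the degree lies between $\gamma\ell-1$ and $\gamma\ell$ for a single constant $\gamma$ with $2/3\le\gamma<0.772$ (Proposition~\ref{prop:gamma}). We do not determine $\gamma$ exactly. Finally, the support bound extends to candidates with costs (Proposition~\ref{prop:costs}).

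\section{Related Work}

\paragraph{Sequential PAV and justified representation.}
\citet{ABC17} showed that Sequential PAV can violate justified representation. \citet{SEL17} used a linear program to show that violations first occur at $k=6$. \citet{Jans18} expresses representation thresholds for the rule through the least voter weight $\alpha_k$ needed to elect $k$ candidates with gain at least one each. He computes small values and obtains $k/H_k\le\alpha_k\le k$. We prove $\alpha_k\ge 2k/3$.

\paragraph{Quantitative proportionality.}
The reduction from the proportionality degree of Sequential PAV to the size of its last marginal gain is due to \citet{Skow21}. For $k\le200$, his computed coefficients are somewhat better than our uniform one. \citet{SLB17} introduced proportional rankings and proved a prefix length of $O(\ell^2/\sigma^2)$ for Sequential PAV. \citet{Papa26} recently studied the reverse rule, which only deletes candidates, and found that it has no comparable proportionality degree on unrestricted instances. PAV itself approximates the core within a factor of two \citep{PeSk20}, and \citet{BGP26} attain the core exactly by local search on a different objective.

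\paragraph{Penalized objectives and dual fitting.}
The separation of addition from deletion stability, and the route from a support bound to feasibility and affordability, are taken from \citet{Bayc26}. His rules enforce the support bound by optimizing globally or by allowing deletions. Our proof that greedy additions suffice constructs a dual solution for a factor-revealing linear program, in the spirit of \citet{JMM03}. Like the relaxed program of \citet{Skow21}, it aggregates the greedy constraints over the candidates selected later. The new ingredient is an explicit choice of multipliers that works for every number of seats and every subset of the winners.

\section{Preliminaries}

\paragraph{Approval-based multiwinner voting.}
A \emph{profile} consists of a finite candidate set $C$, voters $N=\{1,\dots,n\}$, and approval sets $A_i\subseteq C$. An \emph{instance} also specifies a committee size $1\le k\le|C|$. We write $N(c)=\{i:c\in A_i\}$ and $N(X)=\bigcup_{c\in X}N(c)$. The \emph{satisfaction} of voter $i$ with $W\subseteq C$ is $u_i(W)=|A_i\cap W|$, and $\avg_S(W)$ is its average over a nonempty group $S\subseteq N$.

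\paragraph{Sequential PAV.}
Let $H_j=1+\frac12+\dots+\frac1j$ and $\pav(W)=\sum_{i\in N}H_{u_i(W)}$. The \emph{gain} of $c\notin W$ is
\[
\Delta(c,W)=\pav(W\cup\{c\})-\pav(W)=\sum_{i\in N(c)}\frac1{u_i(W)+1}.
\]
Gains can only decrease as $W$ grows. A \emph{greedy order} is an ordering $c_1,c_2,\dots$ of $C$ in which each $c_t$ has the largest gain with respect to $W_{t-1}=\{c_1,\dots,c_{t-1}\}$. The \emph{selection gains} $\Delta(c_t,W_{t-1})$ are thus nonincreasing in $t$. \emph{Sequential PAV} returns $W_k$ for some greedy order. Our guarantees hold for every greedy order.

\paragraph{Proportionality axioms.}
Throughout, $\ell$ is a positive integer. A group $S$ is \emph{$\ell$-cohesive} if $|S|\ge\ell n/k$ and $|\bigcap_{i\in S}A_i|\ge\ell$.

\begin{definition}
The \emph{proportionality degree} $d(\ell)$ of Sequential PAV is the infimum of $\avg_S(W_k)$ over all instances, greedy orders, and $\ell$-cohesive groups $S$.
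\end{definition}

The following notions, based on \citet{BrPe23}, only ask a group to agree on one unselected candidate.

\begin{definition}
A set $W$ is \emph{$f(\ell)$-representative} if $\avg_S(W)\ge f(\ell)$ whenever $c\notin W$, $S\subseteq N(c)$, and $|S|\ge\ell n/k$. It satisfies \emph{$\rho$-EJR+} if, whenever $c\notin W$, $S\subseteq N(c)$, and $|S|\ge\rho\ell n/k$, some $i\in S$ has $u_i(W)\ge\ell$.
\end{definition}

\begin{definition}
A set $W$ is in the \emph{$(\rho,\delta)$-core} if, for all nonempty $T\subseteq C$ and $S\subseteq N$ with $|S|\ge|T|n/k$, some $i\in S$ has $u_i(T)<\rho\,u_i(W)+\delta$.
\end{definition}

The ordinary core is the $(1,1)$-core.

\paragraph{Payments.}
A set $W$ is \emph{affordable with budget $B$} if the supporters of each member can jointly pay one unit for it, with no voter paying more than $B/n$ in total. It is \emph{affordable} if this holds for $B=k$ \citep{BrPe24}.

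\section{Greedy Penalized PAV}

For $\lambda>0$, the penalized objective of \citet{Bayc26} is $\pav(W)-\lambda|W|$. We optimize it using additions only.

\begin{definition}
\emph{Greedy Penalized PAV} (GP-PAV) with penalty $\lambda$ starts from the empty set and adds a candidate of largest gain for as long as this does not decrease the penalized objective. Equivalently, it returns the prefix of a greedy order consisting of all candidates with selection gain at least $\lambda$.
\end{definition}

Call $W$ \emph{strictly $\lambda$-addition-stable} if $\Delta(c,W)<\lambda$ for all $c\notin W$, and \emph{$\lambda$-deletion-stable} if $\Delta(c,W\setminus\{c\})\ge\lambda$ for all $c\in W$. The stopping rule and the monotonicity of gains give the first property.

\begin{observation}\label{obs:stable}
Every superset of an outcome of GP-PAV with penalty $\lambda$ is strictly $\lambda$-addition-stable.
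\end{observation}

The second property fails, even approximately.

\begin{example}
Let $c$ have two supporters. For each of them, create $t$ further candidates, each approved by that voter and by one new voter who approves nothing else. All candidates have two supporters, so $c$ may be selected first. Every later gain exceeds $1$, and GP-PAV with $\lambda=1$ selects everyone. Removing $c$ from this outcome lowers the score by only $2/(t+1)$.
\end{example}

We first record what addition stability provides. We then find a replacement for deletion stability, and combine the two.

\subsection{What Addition Stability Provides}

The next proposition is the usual marginal argument for PAV \citep{ABC17,PeSk20,BrPe23}, stated for an arbitrary threshold.

\begin{proposition}\label{prop:addition}
Let $W$ be strictly $\lambda$-addition-stable, and let $S\subseteq N$ be nonempty.
\begin{enumerate}
\item[(a)] If $S\subseteq N(c)$ for some $c\notin W$, then $\avg_S(W)>|S|/\lambda-1$.
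\item[(b)] For each nonempty $T\subseteq C$, some $i\in S$ has $u_i(T)<u_i(W)+\frac{\lambda|T|}{|S|}\,(u_i(W)+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the arithmetic--harmonic mean inequality gives
\begin{equation}\label{eq:amhm}
\avg_S(W)+1\ \ge\ \frac{|S|}{\sum_{i\in S}1/(u_i(W)+1)}\ \ge\ \frac{|S|}{\Delta(c,W)},
\end{equation}
and $\Delta(c,W)<\lambda$. For (b), we have
\[
\sum_{i\in S}\frac{u_i(T\setminus W)}{u_i(W)+1}\le\sum_{c\in T\setminus W}\Delta(c,W)<\lambda|T|.
\]
Some summand on the left is therefore below $\lambda|T|/|S|$. Now use $u_i(T)\le u_i(W)+u_i(T\setminus W)$.
\end{proof}

\subsection{A Substitute for Deletion Stability}

If $W$ is $\lambda$-deletion-stable, summing marginal contributions shows that $|N(X)|\ge\lambda|X|$ for every $X\subseteq W$ \citep{Bayc26}. Our main theorem recovers two thirds of this bound for the greedy rule.

\begin{theorem}\label{thm:support}
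If $W$ is an outcome of GP-PAV with penalty $\lambda$, then every $X\subseteq W$ satisfies
\[
|N(X)|\ \ge\ \tfrac23\,\lambda\,|X|.
\]
\end{theorem}

If $X$ has few supporters, then many voters approve several of its members, and selecting an early member lowers the gains of later ones. Those later members were available all along, so the early selection gains must have been large enough to beat their original gains. Large gains in turn require many supporters. Two lemmas quantify these opposing effects.

Let $x_1,\dots,x_h$ be the members of $X$ in order of selection, with $h\ge1$. Let $V_r$ be the set of all candidates selected before $x_r$, including those outside $X$. Define
\[
a_{ir}=u_i(V_r)+1,\qquad b_{ir}=|A_i\cap\{x_{r+1},\dots,x_h\}|,
\]
and
\[
g_r=\sum_{i\in N(x_r)}\frac1{a_{ir}},\qquad
D_r=\sum_{i\in N(x_r)}\frac{b_{ir}}{a_{ir}(a_{ir}+1)}.
\]
Here $g_r$ is the selection gain of $x_r$, so $g_1\ge\dots\ge g_h\ge\lambda$. The quantity $D_r$ is the total amount by which selecting $x_r$ lowers the gains of $x_{r+1},\dots,x_h$. In particular, $D_h=0$.

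\begin{lemma}\label{lem:greedy}
For every $1\le s<h$,
\[
\sum_{r=s}^{h-1}D_r\ \le\ \sum_{r=s}^{h-1}(h-r)(g_r-g_{r+1}).
\]
\end{lemma}

\begin{proof}
Fix $t>s$. Candidate $x_t$ was available when $x_s$ was selected, so $g_s\ge\sum_{i\in N(x_t)}1/a_{is}$. We always have $a_{i,r+1}\ge a_{ir}$, and $a_{i,r+1}\ge a_{ir}+1$ if $i\in N(x_r)$. Hence
\begin{equation}\label{eq:pair}
g_s-g_t\ \ge\ \sum_{i\in N(x_t)}\ \sum_{r=s}^{t-1}\Bigl(\frac1{a_{ir}}-\frac1{a_{i,r+1}}\Bigr)
\ \ge\ \sum_{r=s}^{t-1}\ \sum_{i\in N(x_r)\cap N(x_t)}\frac1{a_{ir}(a_{ir}+1)}.
\end{equation}
Sum this over $t=s+1,\dots,h$. On the right, the term belonging to $r$ and $i\in N(x_r)$ occurs $b_{ir}$ times. On the left, after writing $g_s-g_t=\sum_{r=s}^{t-1}(g_r-g_{r+1})$, the difference $g_r-g_{r+1}$ occurs $h-r$ times.
\end{proof}

The second lemma does not use the greedy choice.

\begin{lemma}\label{lem:voters}
For all $y_1,\dots,y_h\in[0,1]$,
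\[
\sum_{r=1}^h\Bigl(y_r\,g_r-\tfrac54\,y_r^3\,D_r\Bigr)\ \le\ |N(X)|.
\]
\end{lemma}

\begin{proof}
For $p\ge0$, let $\psi(p)=\max_{0\le y\le1}\bigl(y-\frac54py^3\bigr)$. We use the numerical inequality
\begin{equation}\label{eq:numerical}
\sum_{j=1}^M\frac1j\,\psi\Bigl(\frac{M-j}{j+1}\Bigr)\le1\qquad\text{for every integer }M\ge1,
\end{equation}
which is proved in Appendix~\ref{app:numerical}.

The left-hand side of the lemma is a sum over voters in $N(X)$, and it suffices to show that each contributes at most $1$. Suppose that voter $i$ approves $M$ members of $X$, and let $x_r$ be the $j$th of them. Then $b_{ir}=M-j$, and $a=a_{ir}$ satisfies $a\ge j$. Put $z=y_rj/a\in[0,1]$. Since $a^2/(a+1)\ge j^2/(j+1)$, the contribution of $i$ at position $r$ is
\begin{align*}
\frac{y_r}{a}-\frac54\,y_r^3\,\frac{M-j}{a(a+1)}
&=\frac zj-\frac54\,z^3\,\frac{M-j}{j^3}\cdot\frac{a^2}{a+1}\\
&\le\frac1j\Bigl(z-\frac54\,z^3\,\frac{M-j}{j+1}\Bigr)
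\ \le\ \frac1j\,\psi\Bigl(\frac{M-j}{j+1}\Bigr).
\end{align*}
Summing over $j$ and applying \eqref{eq:numerical} completes the proof.
\end{proof}

It remains to choose the multipliers $y_r$. They should be as large as possible, while growing slowly enough for Lemma~\ref{lem:greedy} to pay for the cubic terms.

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Define $y\colon[0,1]\to[0,1]$ by
\[
y(\tau)=
\begin{cases}
\frac2{\sqrt5}\bigl((1-\tau)^{-2/3}-1\bigr)^{1/2}&\text{if }\tau\le\frac{19}{27},\\[2pt]
1&\text{if }\tau\ge\frac{19}{27}.
\end{cases}
\]
This function is nondecreasing, and it is continuous because $(8/27)^{-2/3}=9/4$. Let $Y(\tau)$ be its integral over $[0,\tau]$. For $\tau\le19/27$, differentiation confirms that
\[
Y(\tau)=\tfrac2{\sqrt5}\bigl(1-(1-\tau)^{2/3}\bigr)^{3/2}=\tfrac54\,y(\tau)^3(1-\tau).
\]
In particular, $Y(19/27)=10/27$. Beyond this point, $Y$ increases with slope $1$, while $\frac54y(\tau)^3(1-\tau)$ decreases. Therefore
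\begin{equation}\label{eq:Y}
Y(\tau)\ge\tfrac54\,y(\tau)^3(1-\tau)\quad\text{for all }\tau\in[0,1],
\qquad
Y(1)=\tfrac{10}{27}+\tfrac8{27}=\tfrac23.
\end{equation}

Set $y_r=y(r/h)$, $Y_r=y_1+\dots+y_r$, and $\kappa_r=\frac54y_r^3$, with $\kappa_0=0$. As $y$ is nondecreasing, $Y_r\ge hY(r/h)$. Thus \eqref{eq:Y} gives
\[
Y_r\ge\kappa_r(h-r)\qquad\text{and}\qquad Y_h\ge\tfrac23h.
\]
Multiply the inequality of Lemma~\ref{lem:greedy} by $\kappa_s-\kappa_{s-1}\ge0$ and sum over $1\le s<h$. Using $D_h=0$, $g_r\ge g_{r+1}$, and summation by parts, we obtain
\begin{align*}
\sum_{r=1}^h\kappa_rD_r
&\le\sum_{r=1}^{h-1}\kappa_r(h-r)(g_r-g_{r+1})\\
&\le\sum_{r=1}^{h-1}Y_r(g_r-g_{r+1})
\ =\ \sum_{r=1}^hy_rg_r-Y_hg_h.
\end{align*}
By Lemma~\ref{lem:voters},
\[
|N(X)|\ \ge\ \sum_{r=1}^h(y_rg_r-\kappa_rD_r)\ \ge\ Y_hg_h\ \ge\ \tfrac23\,h\lambda.\qedhere
\]
\end{proof}

\paragraph{Affordability.}
Since the theorem applies to every subset of the winners, it gives a payment system as well as a size bound.

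\begin{corollary}\label{cor:affordable}
An outcome $W$ of GP-PAV with penalty $\lambda$ has $|W|\le 3n/(2\lambda)$ and is affordable with budget $3n/(2\lambda)$.
\end{corollary}

\begin{proof}
The size bound is Theorem~\ref{thm:support} for $X=W$. If each voter holds $3/(2\lambda)$, then the supporters of any $X\subseteq W$ hold at least $|X|$ in total. By the max-flow min-cut theorem, this is sufficient to route one unit to each member of $W$ from its supporters.
\end{proof}

\subsection{Guarantees for Sequential PAV}

We now choose the penalty so that GP-PAV stops within $k$ rounds.

\begin{corollary}\label{cor:main}
For every instance and greedy order, the outcome $W$ of GP-PAV with $\lambda=3n/(2k)$ is affordable and is contained in $W_k$. Every superset of $W$, and in particular the Sequential PAV committee $W_k$,
\begin{itemize}
\item is $(2\ell/3-1)$-representative,
\item satisfies $3/2$-EJR+, and
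\item lies in the $(5/2,3/2)$-core.
\end{itemize}
Consequently, $d(\ell)\ge2\ell/3-1$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:affordable}, $W$ is affordable and is a prefix of length at most $k$. By Observation~\ref{obs:stable}, Proposition~\ref{prop:addition} applies to all its supersets.

For $|S|\ge\ell n/k$, part (a) gives average satisfaction above $2\ell/3-1$. For $|S|\ge3\ell n/(2k)$, it gives average satisfaction above $\ell-1$, so some voter has satisfaction at least $\ell$. For $|S|\ge|T|n/k$, we have $\lambda|T|/|S|\le3/2$, and part (b) gives the core guarantee.

Finally, an $\ell$-cohesive group either agrees on a candidate outside $W_k$, in which case representativeness applies, or has at least $\ell$ commonly approved candidates in $W_k$.
\end{proof}

\paragraph{Proportional rankings.}
A greedy order does not depend on $k$, so these guarantees hold for all its prefixes at once.

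\begin{corollary}\label{cor:ranking}
Let $S$ contain at least a fraction $\sigma>0$ of the voters, and suppose that its members agree on at least $\ell$ candidates. In every greedy order, $\avg_S(W_k)\ge\ell$ whenever $k\ge3(\ell+1)/(2\sigma)$.
\end{corollary}

\begin{proof}
This is clear if $W_k$ contains all commonly approved candidates. Otherwise, Proposition~\ref{prop:addition}(a) with $\lambda=3n/(2k)$ gives $\avg_S(W_k)>2\sigma k/3-1\ge\ell$.
\end{proof}

The order $\ell/\sigma$ is optimal for any ranking rule, as $1/\sigma$ equally large parties with disjoint lists show.

\subsection{The Optimal Constant}

Following \citet{Jans18}, let $\alpha_h$ be the infimum of $n/\Delta(c_h,W_{h-1})$ over all profiles and greedy orders whose $h$th selection gain is positive. Put $\gamma=\inf_{h\ge1}\alpha_h/h$. The next example bounds $\gamma$ from above.

\begin{example}\label{ex:upper}
Fix integers $s\ge1$ and $f\ge2$. There are $s$ \emph{early} candidates, $f$ \emph{late} candidates, and one voter for each vector $(v_0,\dots,v_s)\in\{1,\dots,f\}^{s+1}$. This voter approves the $v_0$th late candidate, and approves the $j$th early candidate exactly when $v_j=1$.

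The coordinates of a random voter are independent. Hence, as long as only early candidates have been selected, all remaining candidates have equal gain, and the early candidates may be selected first. The late candidates have disjoint supporter sets, so each of them is then selected with gain
\[
\frac nf\sum_{j=0}^s\binom sj\frac{f^{-j}(1-1/f)^{s-j}}{j+1}
=n\cdot\frac{1-(1-1/f)^{s+1}}{s+1}.
\]
Thus $\alpha_{s+f}\le(s+1)/\bigl(1-(1-1/f)^{s+1}\bigr)$. Taking $s=2f-1$ and $f\to\infty$ gives
\[
\gamma\le\frac{2}{3(1-e^{-2})}<0.772.
\]
\end{example}

The constant $\gamma$ determines the proportionality degree up to one seat. The lower bound on $\gamma$ below is Theorem~\ref{thm:support}. The other arguments follow \citet{Jans18} and \citet{Skow21}, and we include them for completeness.

\begin{proposition}\label{prop:gamma}
We have $\alpha_h/h\to\gamma$ and $2/3\le\gamma<0.772$. Moreover, $\gamma\ell-1\le d(\ell)\le\gamma\ell$ for every $\ell$.
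\end{proposition}

\begin{proof}
Theorem~\ref{thm:support}, with $X=W_h$ and $\lambda$ equal to the $h$th selection gain, gives $\alpha_h\ge2h/3$. The upper bound on $\gamma$ is Example~\ref{ex:upper}.

We use two operations on profiles. Replicating all voters equally often scales all gains and preserves greedy orders. In a disjoint union of two profiles, merging their greedy orders by selection gain gives a greedy order. Given two profiles, we can replicate voters until the $h$th selection gain of the first equals the $h'$th of the second, and then take their union. This shows $\alpha_{h+h'}\le\alpha_h+\alpha_{h'}$, and Fekete's lemma gives $\alpha_h/h\to\gamma$.

Every candidate outside $W_k$ has gain at most $n/\alpha_{k+1}<n/(\gamma k)$. Applying Proposition~\ref{prop:addition}(a) as in Corollary~\ref{cor:main} yields $d(\ell)\ge\gamma\ell-1$.

For the converse, let $r=\lfloor\gamma\ell\rfloor$. Choose a rational $q$ with $\gamma\ell<q<r+1$, and then $\gamma'$ with $\gamma<\gamma'<q/\ell$. For large $k$, some profile has $k$th selection gain $g>0$ and at most $\gamma'kg$ voters. After replication, $qg$ is an integer. Add a disjoint party of $qg$ voters approving $\ell$ new candidates. The first $k$ selection gains of the merged order are at least $g$. The party's $(r+1)$st seat has gain $qg/(r+1)<g$, so the party receives at most $r$ seats. On the other hand, $k$ times its share of the voters is at least $qk/(\gamma'k+q)$, which exceeds $\ell$ for large $k$. The party is then $\ell$-cohesive, and $d(\ell)\le r\le\gamma\ell$.
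\end{proof}

\section{Conclusion}

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
Guarantee for all $k$ & From $\alpha_k\ge k/H_k$ & This paper & Result\\
\midrule
$k$th selection gain & $\le H_k\,n/k$ & $\le 3n/(2k)$ & Theorem~\ref{thm:support}\\
Proportionality degree & $\ell/H_k-1$ & $2\ell/3-1$ & Corollary~\ref{cor:main}\\
EJR+ approximation & $H_k$ & $3/2$ & Corollary~\ref{cor:main}\\
Core approximation & $(1+H_k,\,H_k)$ & $(5/2,\,3/2)$ & Corollary~\ref{cor:main}\\
\bottomrule
\end{tabular}
\caption{Guarantees for Sequential PAV implied by the earlier general bound and by ours.}
\label{tab:comparison}
\end{table}

Sequential PAV is proportional up to a constant factor at every committee size (Table~\ref{tab:comparison}). Fixing a penalty and letting the size vary reduces this statement to a bound on the support of the winners. Deletion stability is one way to obtain such a bound, and we have shown that the greedy choice is another. In terms of the leading coefficient of the proportionality degree, Sequential PAV therefore lies strictly below PAV and strictly above sequential Phragm\'en and MES, with no restriction on $k$.

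The exact value of $\gamma$ remains open. Since $\gamma\le\alpha_h/h$ for every $h$, the value computed by \citet{Skow21} for twenty seats lowers our upper bound to about $0.75$. For the lower bound, our proof sums the inequalities \eqref{eq:pair} with weights that do not depend on the later candidate, and nonuniform weights may do better. It would also be interesting to know whether greedy maximization of other objectives, such as the harmonic entropy of \citet{BGP26}, admits a similar support bound.

\section*{Acknowledgments and AI Use}

This paper was produced by an AI system, and states its results in the penalized PAV framework of \citet{Bayc26}. No proof relies on a computer calculation.

\appendix

\section{The numerical inequality}\label{app:numerical}

We prove \eqref{eq:numerical}. Let $\beta=4/(3\sqrt{15})<0.3443$. For $p>0$, the function $y-\frac54py^3$ is concave on $y\ge0$ and is maximized at $y=\sqrt{4/(15p)}$, with value $\beta/\sqrt p$. Therefore
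\begin{equation}\label{eq:psi}
\psi(p)=
\begin{cases}
1-\frac54p&\text{if }p\le\frac4{15},\\[2pt]
\beta/\sqrt p&\text{if }p\ge\frac4{15},
\end{cases}
\qquad\text{and}\qquad
\psi(p)\le\beta/\sqrt p\quad\text{for all }p>0.
\end{equation}
Write $T_j=\frac1j\psi\bigl(\frac{M-j}{j+1}\bigr)$. We must show that $T_1+\dots+T_M\le1$.

\medskip
\noindent\emph{Case 1: $M\le11$.}
For $M=1$, the sum is $\psi(0)=1$. For $2\le M\le11$, Table~\ref{tab:small} lists the terms given by \eqref{eq:psi}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{r|rrrrrrrrrrr|r}
$M\backslash j$ &1&2&3&4&5&6&7&8&9&10&11& Sum\\
\hline
2 &487&500& & & & & & & & & &987\\
3 &345&299&334& & & & & & & & &978\\
4 &282&211&230&250& & & & & & & &973\\
5 &244&173&163&188&200& & & & & & &968\\
6 &218&150&133&137&159&167& & & & & &964\\
7 &199&134&115&112&120&137&143& & & & &960\\
8 &185&122&103&97&98&108&121&125& & & &959\\
9 &173&113&94&87&85&88&99&108&112& & &959\\
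10&163&106&87&79&76&76&81&91&98&100& &957\\
11&154&100&82&73&69&68&70&75&84&89&91&955
\end{tabular}
\caption{The values $1000\,T_j$, rounded up. Every row sums to less than $1000$.}
\label{tab:small}
\end{table}

\medskip
\noindent\emph{Case 2: $M\ge12$.}
Put $L=\lceil M/7\rceil$, $J=M-L$, and $z=\sqrt{(L-1/2)/(M-1)}$.

For $j>J$, we have $M-j<M/7$, so $(M-j)/(j+1)<1/6<4/15$. Since $4(j+1)\le5M$,
\[
T_j=\frac1j\Bigl(1-\frac{5(M-j)}{4(j+1)}\Bigr)\le\frac1j\Bigl(1-\frac{M-j}M\Bigr)=\frac1M.
\]
The last $L$ terms thus sum to at most $L/M$.

For $j\le J$, \eqref{eq:psi} gives $T_j\le\beta\sqrt{j+1}/(j\sqrt{M-j})$. We compare this with
\[
F(x)=\frac1{\sqrt{(x-1)(M-x)}},
\]
which is convex on $(1,M)$ and has integral $\pi$ over that interval. For $2\le j\le J$, the inequality $(j+1)(j-1)\le j^2$ and convexity give
\[
T_j\le\beta F(j)\le\beta\int_{j-1/2}^{j+1/2}F(x)\,dx.
\]
Both factors under the root in $F$ are at most $M-1$. Bounding one of them in this way and integrating the other gives
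\[
\int_1^{3/2}F(x)\,dx\ge\frac{\sqrt2}{\sqrt{M-1}}\ge\frac{T_1}{\beta},
\qquad
\int_{J+1/2}^MF(x)\,dx\ge\frac{2\sqrt{L-1/2}}{\sqrt{M-1}}=2z.
\]
The first $J$ terms therefore sum to at most $\beta(\pi-2z)$.

From $M/7\le L\le(M+6)/7$ and $M\ge12$, we get
\[
\frac{17}{154}\le\frac17-\frac5{14(M-1)}\le z^2\le\frac17+\frac1{2(M-1)}\le\frac{29}{154},
\]
so $0.33\le z\le0.44$. Moreover, $L/M=z^2+(\frac12-z^2)/M\le\frac{11}{12}z^2+\frac1{24}$. Altogether,
\[
\sum_{j=1}^MT_j\le0.3443\,(3.1416-2z)+\frac{11}{12}z^2+\frac1{24}.
\]
The right-hand side is convex in $z$. It is below $0.996$ at $z=0.33$ and below $0.998$ at $z=0.44$, so it is below $1$ throughout. This proves \eqref{eq:numerical}.\qed

\section{Candidates with costs}

In participatory budgeting, each candidate has a cost $w(c)>0$, and we write $w(X)=\sum_{c\in X}w(c)$. The penalized objective becomes $\pav(W)-\lambda w(W)$. A \emph{cost-greedy order} repeatedly selects a candidate with the largest ratio $\Delta(c,W)/w(c)$. The ratios at selection are again nonincreasing.

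\begin{proposition}\label{prop:costs}
Fix a cost-greedy order.
\begin{enumerate}
\item[(a)] If each member of $X$ is selected with ratio at least $\lambda$, then $|N(X)|\ge\frac23\lambda\,w(X)$.
\item[(b)] Let $W$ be the longest prefix of cost at most $B>0$. If all members of a nonempty group $S$ approve all of $T$, and $w(T)\le B|S|/n$, then $\avg_S(W)\ge(2|T|-3)/5$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), keep the definitions of $x_r$, $g_r$, and $D_r$. Put $w_r=w(x_r)$, $\hat g_r=g_r/w_r$, and $R_r=w_{r+1}+\dots+w_h$. The greedy choice gives $w_t\hat g_s\ge\Delta(x_t,V_s)$ for $s<t$, so \eqref{eq:pair} holds with left-hand side $w_t(\hat g_s-\hat g_t)$. Summing over $t>s$ gives
\[
\sum_{r=s}^{h-1}D_r\le\sum_{r=s}^{h-1}R_r(\hat g_r-\hat g_{r+1}).
\]
Set $y_r=y(1-R_r/w(X))$, $\kappa_r=\frac54y_r^3$, and $Y_r=\sum_{s\le r}w_sy_s$, with $\kappa_0=0$. Since $y$ is nondecreasing, $Y_r\ge w(X)\,Y(1-R_r/w(X))$. Thus \eqref{eq:Y} gives $Y_r\ge\kappa_rR_r$ and $Y_h\ge\frac23w(X)$. Weighting the inequalities above by $\kappa_s-\kappa_{s-1}$ and summing, we get
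\[
\sum_{r=1}^h\kappa_rD_r\le\sum_{r=1}^{h-1}Y_r(\hat g_r-\hat g_{r+1})=\sum_{r=1}^hy_rg_r-Y_h\hat g_h.
\]
Lemma~\ref{lem:voters} holds for any order of selection, so $|N(X)|\ge Y_h\hat g_h\ge\frac23\lambda\,w(X)$.

For (b), we may assume that $T\not\subseteq W$. The set $W$ together with the next candidate in the order costs more than $B$. By (a), this candidate has ratio below $3n/(2B)$, and hence so does every candidate outside $W$. A cheapest $c\in T\setminus W$ costs at most $w(T)/|T\setminus W|$, so $\Delta(c,W)<3|S|/(2|T\setminus W|)$. Using \eqref{eq:amhm} and $|T\cap W|\le\avg_S(W)$, we conclude that
\[
\avg_S(W)+1>\tfrac23\,|T\setminus W|\ge\tfrac23\bigl(|T|-\avg_S(W)\bigr).
\]
Rearranging proves the claim.
\end{proof}

\end{document}
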